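\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{linear}}
\newtheorem*{thmB}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}
\def\T{\mathcal T}\def\Lie{\mathcal L}\def\D{\mathcal D}
\def\tr{\operatorname{tr}}\def\e{\epsilon}
\newcommand{\Out}[1]{\mathrm{Out}(F_{#1})}
\newcommand{\Aut}[1]{\mathrm{Aut}(F_{#1})}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\title{Free representations of $\Out3$ in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that $\Out3$ embeds in $\Out m$ exactly when $m=3$, $m=7$ or $m\geqslant10$, and that for all other $m$ every homomorphism $\Out3\to\Out m$ has finite image. We also show that the Torelli subgroup has abelian image in every complex representation of $\Out3$ of dimension at most 9.
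\end{abstract}

\section{Introduction}

Bridson--Vogtmann \cite{BV} asked for which $m$ the group $\Out n$ embeds in $\Out m$, and for which $m$ all homomorphisms $\Out n\to\Out m$ have finite image. We answer both questions for $n=3$.

Khramtsov \cite{Kh} ruled out embeddings of $\Out3$ in $\Out4$. Kielak \cite{K} proved that homomorphisms to $\Out5$ have finite image, and asked for the least $m>3$ allowing an infinite image. Characteristic covers give embeddings for $m=2r^3+1$ with $r\geqslant3$ odd \cite{BP,BV}, the first value being 55.

\begin{thmB}
If $m=3$, $m=7$ or $m\geqslant10$, then $\Out3$ embeds in $\Out m$. For every other $m$, all homomorphisms $\Out3\to\Out m$ have finite image.
\end{thmB}

Thus the answer to Kielak's question is 7. As in \cite{K}, we begin with the action on homology, which requires some linear representation theory.

\begin{thmA}
Let $V$ be a complex representation of $\Out3$ of dimension at most 9. Then the Torelli subgroup acts as an abelian group. Either it acts unipotently, or $V=V_7\oplus V'$, where $V_7$ is a 7-dimensional monomial representation with finite image and $V'$ factors through the determinant.
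\end{thmA}

We use the eigenspace decomposition of \cite{K}, together with a subgroup $F_2\times F_2$ in the manner of Formanek--Procesi \cite{FP}. Section 4 treats the unipotent alternative by realising finite subgroups on graphs, a method taken from \cite{BV,K}; this settles $m\leqslant6$. In ranks 8 and 9 finite subgroups give no obstruction by themselves. Section 5 uses instead the restrictions that fixed subgraphs of involutions impose on the first non-zero Johnson homomorphism.

Our main contribution is the non-existence half of the theorem. The embeddings are verified in full in Section 6, but we claim no originality for the idea behind them, which is to use the genus three Heegaard surface of the 3-torus (compare \cite{J}) and its quotient sphere with eight marked points. The relation between braids and $\Aut2$ found in \cite{DFG} also underlies that section.

\section{Notation and preliminaries}

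Write $\Gamma=\Out3$, acting on the left, and $H=H_1(F_3,\Q)$. Let $\T$ be the Torelli subgroup, and $\Gamma^+$ the preimage of $\SL_3(\Z)$, which is perfect. We use the automorphisms
\[\e_i:a_i\mapsto a_i^{-1},\qquad \sigma_{ij}:a_i\leftrightarrow a_j,\qquad \rho_{ij}:a_i\mapsto a_ia_j,\qquad \lambda_{ij}:a_i\mapsto a_ja_i,\]
which fix the generators not displayed. The $\e_i$ and $\sigma_{ij}$ generate a group $W$ of order 48. Put
\[\Delta=\e_1\e_2\e_3,\qquad \iota=\e_1\e_2,\qquad \tau=\sigma_{12}\Delta,\qquad w=\e_1\sigma_{12}=\rho_{12}\rho_{21}^{-1}\lambda_{12},\]
\[z_1=\rho_{31}\lambda_{31}^{-1},\qquad z_2=\rho_{32}\lambda_{32}^{-1},\qquad z_3=\rho_{13}\lambda_{13}^{-1},\qquad k_3=[\rho_{31},\rho_{32}],\]
and define $k_1,k_2$ by permuting indices. In $\Gamma$ we always have $\rho_{ij}\lambda_{ij}^{-1}=z_j^{\pm1}$. The element $z_3$ commutes with $\e_1,\e_2$ and is inverted by $\e_3$ and $\sigma_{12}$. The centraliser of $\tau$ contains $z_3$, $\iota$,
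\[\xi=\rho_{13}\rho_{23}\quad\text{and}\quad\xi'=\lambda_{31}\rho_{32}.\]

Let $F_2=\langle a_1,a_2\rangle$, and embed $\Aut2$ in $\Gamma$ by fixing $a_3$. The groups $R=\langle\rho_{31},\rho_{32}\rangle$ and $L=\langle\lambda_{31}^{-1},\lambda_{32}^{-1}\rangle$ are commuting copies of $F_2$, normalised by $\Aut2$ and interchanged by $\e_3$. Their diagonal $J=\langle z_1,z_2\rangle$ is $\mathrm{Inn}(F_2)$. Set $P=\langle R,L,\Aut2,\e_3\rangle$.

We need the following known results.
\begin{enumerate}
\item[(F1)] The group $\T$ is generated by the $z_i$ and $k_i$, and is the normal closure of $z_1$ \cite{Ma}. Its abelianisation is the $\SL_3(\Z)$-module of integral quadratic forms in variables $v_1,v_2,v_3$, with $z_3\mapsto\pm v_1v_2$ and $k_3\mapsto\pm v_3^2$ \cite{Ka}.
\item[(F2)] Finite-dimensional complex representations of $\SL_3(\Z)$ are semisimple, and each irreducible one is the tensor product of an algebraic representation and one with finite image. Subgroups of finite index have finite abelianisation \cite{BMS,Pu}. The $n$-th power of an elementary matrix normally generates the congruence subgroup of level $n$ \cite{Me}. Every homomorphism $\GL_3(\Z)\to\Out m$ has finite image \cite{BF}.
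\item[(F3)] Let $\Lie(V)$ be the free Lie algebra on $V=H_1(F_m,\Q)$, and $\D_k$ the space of its derivations of degree $k$ modulo inner ones. The Johnson filtration of the Torelli subgroup of $\Out m$ has trivial intersection. Its $k$-th quotient embeds equivariantly in $\D_k$, commutators going to brackets \cite{BL,BW}. In particular this Torelli subgroup is torsion-free.
\item[(F4)] For $m\geqslant2$, each finite subgroup of $\Out m$ is realised on a finite connected graph of rank $m$ in which no orbit of edges is a forest \cite{Cu}. Such a graph has no separating edges. We subdivide inverted edges.
\end{enumerate}

A representation of $\SL_3(\Z)$ of dimension at most 9 with finite image factors through $\SL_3(\Z_2)$. Indeed, the characters of $\Z^2$ of order $2$, of order $3$, and of higher order have $\SL_2(\Z)$-orbits of size $3$, $8$, and at least $12$. So either the square or the cube of an elementary matrix acts trivially, and $\SL_3(\Z_3)$ has no non-trivial representation of dimension below 12.

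For a connected graph $X$ of rank $m$ write $\Lambda=H_1(X,\Z)$ and $V=\Lambda\otimes\Q$. Oriented edges define elements of $\Lambda^*$. These generate $\Lambda^*$, and any set of them generates a direct summand. An automorphism $h$ satisfies $\chi(X^h)=1-\tr h$. If it acts trivially on $V$, and either $m\geqslant2$ or $X^h\neq\emptyset$, then it fixes the core of $X$ pointwise. We put
\[U_h=H_1(X^h,\Q)\leqslant V^h,\]
and write $V^{-h}$ for the $(-1)$-eigenspace.

\begin{lem}\label{inv}
Let $h$ be an involution of $X$, non-trivial on $V$, with $m\geqslant2$. Let $r$ be the rank of $h-1$ on $\Lambda/2\Lambda$.
\begin{enumerate}
\item The components of $X^h$, and the conjugacy classes of their fundamental groups, depend only on $h\in\Out m$, naturally with respect to conjugation.
\item If $X^h=\emptyset$ then $r=(m-1)/2$. Otherwise $\dim V^h/U_h=r\leqslant\dim V^{-h}$, and $\widetilde H_0(X^h,\Z_2)\cong\Lambda^{-h}/(1-h)\Lambda$ as modules for the centraliser of $h$.
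\end{enumerate}
\end{lem}
\begin{proof}
Components correspond to $F_m$-conjugacy classes of involutions in $\Aut m$ above $h$, and their fundamental groups are the fixed subgroups. Up to equivariant homotopy, $X$ is built from $X^h$ by joining the components in a chain with interchanged pairs of edges, and then attaching $r$ interchanged pairs of loops. If $X^h=\emptyset$, the loops are attached to a rotated circle. This gives (2). The isomorphism sends the difference of the components of involutions $h_1,h_2$ to the class of $h_1h_2\in F_m$, so it is natural.
\end{proof}

\section{Representations of $\Out3$ in dimension at most nine}

In this section $V$ is a complex representation of $\Gamma$ with $\dim V\leqslant9$. For $I\subseteq\{1,2,3\}$, let $E_I$ be the subspace on which $\e_i$ is $-1$ for $i\in I$ and $+1$ otherwise. Put $d_1=\dim E_1$ and $d_2=\dim E_{12}$, so that
\[\dim V=\dim E_\emptyset+3d_1+3d_2+\dim E_{123}.\]
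An operator has \emph{degree} $I$ if it sends each $E_{I'}$ to $E_{I\triangle I'}$. We call $V^\iota$ and $V^{-\iota}$ the \emph{even} and \emph{odd} parts. We may dualise $V$, or twist it by the determinant; the latter replaces each $I$ by its complement.

\begin{lem}\label{ab}
If $z_1$ and $z_2$ commute in a quotient of $\Gamma$, then the image of $\T$ is abelian.
\end{lem}
\begin{proof}
Since $[z_1,z_2]\in k_3L$, the element $k_3$ becomes central in $RL$, and so commutes with $z_1,z_2$. Conjugating $[z_2,z_3]=1$ by $\rho_{31}$ gives $[k_3z_2,z_3z_1^{\pm1}]=1$, so $k_3$ commutes with $z_3$ too. By symmetry $z_1$ is central in the image of $\T$, and (F1) applies.
\end{proof}

Let $Q$ be the 2-dimensional representation of $F_2$ with image the quaternion group.

\begin{lem}\label{F2}
Let $U$ be an irreducible representation of $F_2$.
\begin{enumerate}
\item If $\dim U\leqslant2$ and the $\Aut2$-orbit of $U$ has size at most 2, then $U$ is trivial or $Q$.
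\item If $U$ is $\Aut2$-invariant, then $\dim U\neq3$.
\item If $\dim U=4$ and $U$ extends to $\Aut2$, then $a_1$ has an eigenvalue other than 1 of odd multiplicity.
\end{enumerate}
\end{lem}
\begin{proof}
In each case the stabiliser of $U$ is transitive on conjugacy classes of primitive elements, so these share a trace $t$. In dimension one $t^2=t$. In dimension two the determinant is therefore trivial, and $t^2=\tr a_1a_2+\tr a_1a_2^{-1}=2t$. As $t=2$ gives a reducible representation, (1) follows.

Suppose that (2) or (3) fails. The dihedral group $\langle\e_1,\sigma_{12}\rangle$ acts on $U$; in (2) its projective action lifts because the dimension is odd. Decompose $U=U_\emptyset\oplus U_1\oplus U_2\oplus U_{12}$ under $\e_1,\e_2$. Put $c_i=\frac12(a_i+a_i^{-1})$ and $s_i=\frac12(a_i-a_i^{-1})$. Then $c_i$ preserves the summands, $s_i$ has degree $\{i\}$, and $c_i^2=1+s_i^2$. Since all $a_1^na_2^{\pm1}$ are primitive,
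\begin{equation}\label{trace}\tr(s_1^2c_2)=0.\end{equation}
Two operators with quadratic minimal polynomials cannot act irreducibly in dimension above two. Hence $s_1\neq0$, which forces $\dim U_1=\dim U_2=1$. We may assume $\dim U_\emptyset\geqslant\dim U_{12}$.

Suppose that $s_1$ is not nilpotent. In dimension three, $c_1$ is then a scalar $c\neq\pm1$ on $U_\emptyset\oplus U_1$ and a sign $e$ on $U_2$, and \eqref{trace} reads $(c^2-1)(c+e)=0$, which is false. In dimension four, $a_1$ has spectrum $u,u,u^{-1},u^{-1}$ with $u\neq\pm1$. Then $s_1$ is invertible, the summands are lines, and $c_i$ is scalar. So the $a_i$ are quadratic, which is impossible.

Thus the $s_i$ are nilpotent. By irreducibility and symmetry, $s_i$ is non-zero in both directions between $U_\emptyset$ and $U_i$. So $\dim U_\emptyset=2$, the operator $n_i=s_i^2|_{U_\emptyset}$ is nilpotent and non-zero, and $c_i|_{U_\emptyset}=\pm(1+n_i/2)$. Now \eqref{trace} gives $\tr n_1n_2=0$, so $n_1$ and $n_2$ have the same image. This line is preserved by the $c_i$ and killed by the $s_i$, a contradiction.
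\end{proof}

The elements $A=\rho_{31}$, $B=\lambda_{31}^{-1}$, $C=\rho_{21}$, $D=\lambda_{21}^{-1}$ commute, and $ABCD=1$. The pairs $(A,B)$ and $(C,D)$ are conjugate, and $\e_2$ centralises $A,B$ while interchanging $C,D$. Also $AC$ is conjugate to $A$, since it fixes $a_1$ and $a_2a_3^{-1}$.

The composition factors $U\boxtimes U'$ of $V$ under $R\times L$ are permuted by $P$. By the K\"unneth formula, two of them admit a non-split extension only if they share their first or their second tensor factor. We write characters as pairs $(\chi,\chi')$.

\begin{prop}\label{factors}
Either $R\times L$ acts as an abelian group, or its composition factors are characters of order at most 2 and at most one copy of $Q\boxtimes Q$.
\end{prop}
\begin{proof}
If $\dim U,\dim U'\geqslant2$, then the dimensions are $(2,2)$ or $(3,3)$, and Lemma \ref{F2} leaves only $Q\boxtimes Q$. Two copies would give $A$ and $C$ eight eigenvalues $\pm i$ each, and so $AC$ would have at least seven eigenvalues $\pm1$. This is impossible.

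Factors $U\boxtimes\chi$ with $\dim U\geqslant2$ have total dimension at most 4, because of $\e_3$. By Lemma \ref{F2}, $\chi=1$ and either $\dim U=4$ or $U=Q$. If $\dim U=4$, then $U$ extends to $\Aut2$, and every pair of eigenvalues of $(C,D)$ contains a 1. On the generalised eigenspace where $(A,B)=(u,1)$, $u\neq1$, the only pairs are thus $(u^{-1},1)$ and $(1,u^{-1})$. They are interchanged by $\e_2$, contradicting Lemma \ref{F2}(3).

If $U=Q$, a composition factor of $P$ has the form $(Q\otimes M)\oplus\e_3(Q\otimes M)$, where $\Aut2$ acts projectively on $Q$ and $M$. The elements $\e_1,\e_2$ anticommute on $Q$, hence on $M$. So $\dim M=2$, and $w$ has projective order 4 on both spaces. Its trace on $Q\otimes M$ has modulus 2, whence $|\tr_Vw|\geqslant3$. But $w$ inverts $z_3$, which has eight eigenvalues $\pm i$, and so $|\tr_Vw|\leqslant1$.

Characters have order at most 3, by the orbit sizes. If order 3 occurs, there are eight characters with distinct non-trivial first entries and distinct non-trivial second entries, and possibly one trivial character. Then $V$ is their direct sum.
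\end{proof}

Assume the second alternative. Then $\alpha_{ij}=\frac14\log\rho_{ij}^4$, $\beta_{ij}=\frac14\log\lambda_{ij}^4$ and $\zeta_j=\frac14\log z_j^4$ are nilpotent. The operator $\pi_{ij}=\alpha_{ij}+\beta_{ij}$ has degree $\{i,j\}$, and $\zeta_j=\pm(\alpha_{ij}-\beta_{ij})$ has degree $\{j\}$. The four operators $\zeta_1,\zeta_2,\pi_{31},\pi_{32}$ vanish on the composition factors of $R\times L$, and so generate a nilpotent algebra. We also note that of two commuting unipotent subgroups of $\GL_3(\C)$, one is abelian.

\begin{lem}\label{six}
If a factor $(\chi,\chi')$ with $\chi\neq\chi'$ occurs, then $R\times L$ acts as an abelian group.
\end{lem}
\begin{proof}
It suffices to treat one of $R$, $L$. The orbit of $(\chi,\chi')$ gives a 6-dimensional composition factor $M$ of $P$. The remaining characters are all trivial, or are the three non-trivial $(\chi,\chi)$. Let $V_{\pm\pm}$ be the generalised eigenspaces of $(A,B)$. On the 4-dimensional space $V_{+-}\oplus V_{-+}$, the pair $(A,C)$ takes each pattern of signs once, by the action of $\e_2$. In particular $\alpha_{31},\beta_{31}$ vanish there. If $A$ has $n$ eigenvalues $-1$, then the pattern $(-,-)$ of $(A,C)$ occurs $n/2$ times in $V$, since $A$, $C$, $AC$ are conjugate.

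\step{Case 1: $\chi,\chi'\neq1$.} If the remaining characters are trivial, then $M$ splits off, and the note above applies. Otherwise $n=6$. Then $A$ and $C$ each have four eigenvalues $-1$ on the 5-dimensional space $V_{++}\oplus V_{--}$, with only two in common, which is absurd.

\step{Case 2: $\chi'=1$, and the remaining characters are non-trivial.} Here $n=4$, so $C$ has exactly one eigenvalue $-1$ on the 3-dimensional space $V_{++}$. After dualising, $M$ is a quotient of $V$. Suppose the extension does not split. By symmetry, both $(\chi,1)$ and $(1,\chi)$ then extend $(\chi,\chi)$ non-trivially for each $\chi$. Take $\chi(a_1)=1$. On one of these extensions $A$ is a Jordan block and $B=1$, and on the other the roles are reversed. So $A$ and $B$ fix only a line of $V_{++}$, which is therefore indecomposable under $\langle A,B\rangle$. But $C$ has two eigenvalues on it. Hence the extension splits.

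\step{Case 3: $\chi'=1$, and the remaining characters are trivial.} Write $M=V_b/V_a$ with $V_a,V_b$ invariant under $P$. Let $\chi_I$ be the character sending $a_i$ to $-1$ for $i\in I$. The action on $M$ is monomial, so $\rho_{12},\rho_{21}$ are involutions there. Each has both its eigenvalues $-1$ on $M$.

By the relations $\e_1\rho_{21}\e_1=\rho_{21}^{-1}$ and $\e_1\rho_{12}\e_1=\lambda_{12}^{-1}$, the sign of $\e_1$ on $(\chi_{12},1)$ equals that on $(\chi_1,1)$ and is opposite to that on $(\chi_2,1)$. After twisting, the plane $(\chi_I,1)\oplus(1,\chi_I)$ therefore contributes to $E_I$ and $E_{I\cup\{3\}}$. Hence $d_1=d_2=1$, and $V_a$ and $V/V_b$ are even. As $\iota$ inverts the generators of $R\times L$, which are unipotent on these two spaces, they act trivially there.

The lines $E_1,E_{13},E_{12}$ lie in $V_{+-}\oplus V_{-+}$. So the only components of $\pi_{31}$ run between $E_2$ and $E_{123}$, and $\zeta_1E_3=0$. Thus the fixed space $V_f$ of $R\times L$ satisfies
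\[V_a+E_3\leqslant V_f\leqslant E_\emptyset\oplus E_3\oplus E_{123}.\]
The line $(\chi_2,1)$ is represented by $e_2+e_{23}$, with $e_I$ spanning $E_I$. The operator $\beta_{31}$ sends this vector into $V_a$ and commutes with $\rho_{32}$, so kills it. Hence $\pi_{31}e_2=\zeta_1e_{23}$. Applying $\sigma_{23}$, we get $\pi_{21}E_3=\pi_{31}E_2\leqslant V_a$. Dually, $\pi_{21}$ and $\pi_{31}$ have the same kernel in $E_{123}$.

So $\pi_{21}$, and likewise $\pi_{12}$, sends $V_f$ into $V_f\cap E_{123}$ and kills this subspace. Thus $\SL_2(\Z)$ acts unipotently on $V_f$, and hence trivially. We obtain $\pi_{21}E_3=0$, and dually $\pi_{21}E_{123}=0$. So all $\pi_{ij}$ vanish. Then $\log(AC)^2=\pi_{31}+\pi_{21}=0$. All primitive elements of $R$ are therefore involutions, and $R$ acts as an abelian group.
\end{proof}

In the remaining situation $V=V^1\oplus V^\chi\oplus V^Q$ as a $P$-module, the summands having factors $(1,1)$, $(\chi,\chi)$ and $Q\boxtimes Q$. The group $J$ is abelian on $V^Q$ and unipotent on the rest. We must show the vanishing of
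\begin{equation}\label{gamma}\gamma=[\zeta_1,\zeta_2]=[\pi_{31},\pi_{32}],\end{equation}
where the equality holds because $R$ and $L$ commute.

\begin{lem}\label{reduce}
If $\gamma\neq0$, then $\gamma\neq0$ on a quotient of $V$ on which $A$ is unipotent.
\end{lem}
\begin{proof}
The block of each $(\chi,\chi)$ has dimension at most 3 and is $\e_3$-invariant, so $R$ and $L$ are abelian on it. Hence $\gamma E^1_I\neq0$ for some $I$, where $E_I^1=E_I\cap V^1$.

If $E_I$ is even, then \eqref{gamma} and the symmetry $\sigma_{12}$ connect $E^1_I$ by non-zero maps with five other such spaces. If $E_I$ is odd, then $\gamma$ is non-zero in both directions between $E^1_I$ and $\sigma_{12}E^1_I$, so by nilpotency both have dimension at least 2. By \eqref{gamma} these maps pass through even vectors in each eigenspace of $\e_3$. In either case $\dim V^1\geqslant6$. If equality holds, the maps just described force any operator on $V^1$ commuting with $R$, $L$ and the $\e_i$ to have a single eigenvalue.

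Suppose $V\neq V^1$, so that $\dim V^1=6$ and $\dim V^\chi=3$. The semisimple part of $\rho_{12}|_{V^1}$ is such an operator. Indeed, $\rho_{12}$ acts unipotently on the Lie algebras of $R$ and $L$, and $\rho_{12}^{\pm1},\lambda_{12}^{\pm1}$ share their semisimple part. The generalised $(-1)$-eigenspace $N_{ij}$ of $\rho_{ij}$ has dimension 2, and so $N_{12}\leqslant V^\chi$. Also $N_{32}\leqslant V^\chi$, and $N_{12}\neq N_{32}$ since $\rho_{12}\rho_{32}$ is conjugate to $A$. So $V^\chi=N_{12}+N_{32}$ is invariant under $\langle P,\sigma_{13}\rangle=\Gamma$, and we take $V/V^\chi$.
\end{proof}

\begin{lem}\label{unip}
If $A$ is unipotent, then $\gamma=0$.
\end{lem}
\begin{proof}
Since $\exp\pi_{12}$ conjugates $z_1$ to $z_2z_1z_2$, we have
\begin{equation}\label{st}[\pi_{12},\zeta_2]=0,\qquad[\pi_{12},\zeta_1]\equiv2\zeta_2\end{equation}
modulo products of at least three of $\zeta_1,\zeta_2$. Composition factors of $\Aut2$ are $\GL_2(\Z)$-modules, each even or odd, on which $\rho_{12}=\exp(\pi_{12}/2)$. Hence $w=1$ on the even part of an eigenspace of $\e_3$ whenever $\pi_{12},\pi_{21}$ generate a nilpotent algebra there. Recall also that $w$ anticommutes with $\zeta_3$.

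The products of an even number of $\zeta_1,\zeta_2$ span a nilpotent algebra normalised by $\e_1$ and $\sigma_{12}$. Its powers filter $E_1\oplus E_2$ in steps of even dimension. So products of $2d_1$ factors vanish on $E_1\oplus E_2$, and similarly products of $2d_2$ factors vanish on $E_{13}\oplus E_{23}$.

\step{Case 1: $\gamma$ is non-zero on the even part.} We may assume $\gamma E_\emptyset\neq0$. Then $d_1=d_2=1$ by \eqref{gamma}, and $\dim E_{123}\leqslant2$. On $V^{\e_3}$ triple products of $\zeta_1,\zeta_2$ vanish, so $1+\gamma=[z_1,z_2]$ commutes with $\rho_{12}$ and $\rho_{21}$. The image $E_{12}$ of $\gamma$ is therefore killed by $\pi_{12},\pi_{21}$, and $w=1$ on $E_\emptyset$.

The algebra generated by $\pi_{12},\pi_{21}$ is nilpotent on $E_3\oplus E_{123}$ too. This is clear unless $\pi_{ij}$ is non-zero in both directions between $E_k$ and $E_{123}$, where $\{i,j,k\}=\{1,2,3\}$. In that case $\dim E_{123}=2$, and $b_{ij}=\pi_{ij}E_k$ is both the image and the kernel of $\pi_{ij}^2$ on $E_{123}$. As $\pi_{ij}^2\pi_{ik}^2$ and $\pi_{ij}^2\pi_{kj}^2$ are nilpotent, all six lines $b_{ij}$ coincide, and nilpotency follows. So $w=1$ on $E_3$. Then $\zeta_3E_\emptyset=0$, and by symmetry $\gamma E_\emptyset=0$, a contradiction.

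\step{Case 2: $\gamma$ is non-zero on the odd part.} We may assume $\gamma E_1\neq0$, and then $d_1=2$.

Suppose $d_2=1$, so that $E_\emptyset=E_{123}=0$. The map $\gamma|_{E_1}$ passes through $E_{12}$, so by symmetry $\zeta_2$ is non-zero on both $E_3$ and $E_{23}$. On $V^{-\e_3}$ the relation \eqref{st} is exact. Applied to $E_3$ it gives $\pi_{12}E_{13}=E_{23}$, and applied to $E_{23}$ it gives $\pi_{12}E_{23}=E_{13}$. But $\pi_{12}$ is nilpotent.

Suppose $d_2=0$. Then $w=1$ on $E_\emptyset\neq0$, and $\dim E_{123}\leqslant2$. On $E_1$ we have $\zeta_1\zeta_2=0$, so \eqref{st} gives $[\pi_{12},\zeta_1^2]=-2\gamma\neq0$ there. Hence $\zeta_1^2E_1\neq0$, and by symmetry $\zeta_3^2E_3\neq0$. This nilpotent operator on the plane $E_3$ commutes with $w$, and $w=-1$ on its image. So $w=-1$ on $E_3$.

Consider the sum of the even composition factors of $V^{-\e_3}$, which is $E_3\oplus E_{123}$ as a module for $\langle\e_1,\sigma_{12}\rangle$. In $\GL_2(\Z)$ the element $\sigma_{12}$ is conjugate to $\e_2\rho_{12}$, which acts as $\rho_{12}^{-1/2}\e_2\rho_{12}^{1/2}$. So $\tr\sigma_{12}=\tr\e_2$ on this sum, which forces $w=-1$ on $E_{123}$ as well. Since $w\rho_{12}$ has order 3 in $\mathrm{PSL}_2(\Z)$, we get $\rho_{12}^3=-1$, a contradiction.
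\end{proof}

\begin{thm}\label{linear}
Let $V$ be a complex representation of $\Gamma$ of dimension at most 9. Then $\T$ acts as an abelian group. Either it acts unipotently, or $V=V_7\oplus V'$, where $V_7$ is a 7-dimensional monomial representation with finite image and $\Gamma^+$ acts trivially on $V'$.
\end{thm}
\begin{proof}
Proposition \ref{factors} and Lemmata \ref{six}--\ref{unip} show that $z_1,z_2$ commute, so Lemma \ref{ab} applies. A character of $\T$ occurring in $V$ has an orbit of size at most 9, and so is fixed by the level 2 subgroup of $\SL_3(\Z)$. By (F1) it has order at most 2. Non-trivial such characters correspond to non-zero symmetric $3\times3$ matrices over $\Z_2$, and form orbits of sizes $7,7,21,28$. If one occurs, its orbit spans a monomial summand $V_7$, with finite image by (F2). The perfect group $\Gamma^+$ acts unipotently, hence trivially, on the complement.
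\end{proof}

\begin{rmk}
In \cite{K} all 6-dimensional representations are stated to factor through $\GL_3(\Z)$. We do not use this, since it fails for some reducible ones. The Malcev Lie algebra $H\oplus\bigwedge^2H$ of the 2-step nilpotent quotient of $F_3$ has automorphism group $(H\oplus M)\rtimes\GL(H)$, where $H$ consists of the inner automorphisms and $\dim M=6$. Retracting onto $M\rtimes\GL(H)$ gives a 6-dimensional representation of $\Gamma$ which is non-trivial on $\T$.
\end{rmk}

\section{Actions of $S_4$ on small graphs}

We write $\mathbf1,\mathbf s,\mathbf2,\mathbf3,\mathbf3'$ for the trivial, sign, 2-dimensional, standard and signed standard representations of $S_4$. Let $\tau$ denote a transposition, and $g$ the double transposition commuting with it.

\begin{lem}\label{support}
Let $S_4$ act on $X$, and let $Y\leqslant V$ be a sum of 3-dimensional irreducibles with $Y^g\leqslant U_g$. Then $U_\tau\cap Y^{-g}=0$.
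\end{lem}
\begin{proof}
A vector $v\in Y^{-g}$ is a sum of vectors of $Y$ fixed by the other two double transpositions. So each edge in its support is fixed by one of these. If $\tau$ also fixed the edge, so would $g$, and $v$ would vanish on it.
\end{proof}

Note that both $\mathbf3$ and $\mathbf3'$ contain a non-zero vector fixed by $\tau$ and negated by $g$.

We use two copies of $S_4$ in $\Gamma^+$, both acting on $H$ as $\mathbf3'$. The first, $S$, consists of the symmetries of determinant 1 of the graph with two vertices joined by four edges; it contains $\sigma_{12}\Delta$ as a transposition. The second, $S'$, is the symmetry group of the complete graph $K_4$. The fixed set of any involution in either group has two components, both contractible. The corresponding extension of $F_3$ is $\Z_2*\Z_2*\Z$, and so \emph{all these involutions are conjugate in $\Gamma$}.

\begin{prop}\label{unipfree}
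Let $\phi:\Gamma\to\Out m$ be a homomorphism, with $m\leqslant9$ and $m\neq3$. If $\T$ acts unipotently on $V=H_1(F_m,\Q)$, then $\phi$ factors through $\SL_3(\Z_2)\times\Z_2$.
\end{prop}
\begin{proof}
The composition factors of $V\otimes\C$ are $\SL_3(\Z)$-modules. If all have finite image, then $\iota$ acts trivially on $V$, and $\phi(\iota)=1$ by (F3). The normal closure of $\iota$ contains $z_2$ and $\rho_{31}^2$, so we are done by (F1) and (F2).

Otherwise some factor is $H$, $S^2H$, the dual of one of these, or $\mathfrak{sl}_3$. (A product of $H$ or $H^*$ with a 3-dimensional representation of $\SL_3(\Z_2)$ has irrational character.) There are four cases to exclude. Realise $\phi(S)$ on a graph $X$.

\step{Case 1: $\mathfrak{sl}_3$ occurs.} The centre of $\SL_3(\C)$ acts trivially on all factors of $V$, and non-trivially on $\T^{ab}\otimes\C$. So there is no non-zero equivariant map from $\T^{ab}$ to a subquotient of $\mathrm{End}(V)$ or of any $\D_k$. By (F3), $\phi(\T)=1$, and the image is finite by (F2). This is a contradiction.

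\step{Case 2: all non-trivial factors have dimension 3.} Then $V|_S=a\mathbf3'+b\mathbf1$, with $a+b\geqslant2$ since $m\neq3$. A square root of $g$ has trace $a+b$, so the homology of its fixed set has dimension at least $a+b=\dim V^g$. Thus $U_g=V^g$. By conjugacy $U_\tau=V^\tau$, contradicting Lemma \ref{support}.

\step{Case 3: the only non-trivial factor is $S^2H$ or its dual.} We have $\tr\tau\geqslant2$ and $\dim V^{-\tau}=2$, so $\dim V^\tau/U_\tau\leqslant2$. The elements $\xi,\xi'$ act on the plane $H^{-\tau}$ as opposite unipotents. Hence the centraliser of $\tau$ in $\Gamma^+$ has one composition factor of dimension 3 on $V^\tau$, the others being trivial. Its torsion elements thus act trivially on $V^\tau/U_\tau$. The same holds for $g$. Let $Y$ be the copy of $\mathbf3$ in $V$. Then $Y^g\leqslant U_g$ and $Y^\tau\cap Y^{-g}\leqslant U_\tau$, contradicting Lemma \ref{support}.

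\step{Case 4: the factors are $H$ or $H^*$, and one of dimension 6.} Their tensor products have no 6-dimensional constituent. So $\T$ acts trivially and $V$ is semisimple. If the factor is $H^*$, replace $S$ by $S'$. In both cases
\[V|_S=\mathbf3'+\mathbf3+\mathbf2+\mathbf1,\]
and $\Lambda\cap\mathbf3'$ is the lattice of vectors in $\Z^4$ with sum zero, with coordinates permuted by the Klein four-group. (They are the edges of the first graph, or the triangles of $K_4$.) Its three primitive eigenvectors for that group are congruent modulo 2, so some edge of $X$ lies in the support of all three. Each involution negates one of them, and so does not fix this edge. Therefore, if $Z$ is the union of the fixed sets of all involutions, $H_1(Z)$ does not contain $\mathbf3'$.

An element of order 3 has fixed set of Euler characteristic 1. So a subgroup $S_3$ fixes a point; let $Z_0$ be its component in $Z$. Stabilisers outside $Z$ have order 1 or 3, whence
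\[H_1(X,Z)=a(\mathbf1+\mathbf s+\mathbf3+\mathbf3')+2b(\mathbf2+\mathbf3+\mathbf3')\]
for some integers $a,b$. We count multiplicities in
\[0\to H_1(Z)\to V\to H_1(X,Z)\to\widetilde H_0(Z)\to0.\]
Counting $\mathbf s$ shows that exactly $a$ orbits of components of $Z$ have stabiliser inside $A_4$; say $n_1,n_2,n_3$ of them have stabiliser of order $2,4,12$. Counting $\mathbf1$ shows that the only other orbit is that of $Z_0$. Counting $\mathbf2$ gives $b=n_1+n_2$. Finally, counting $\mathbf3'$ gives
\[1=a+2b-n_1=2n_1+3n_2+n_3.\]
So $a=n_3=1$ and $b=0$.

No non-zero rational representation induced from $A_4$ lies in $V$, so the two components with stabiliser $A_4$ are trees. If $Z_0$ had four translates, $H_1(Z)$ would have dimension 6, which is not divisible by 4. So $H_1(Z)=H_1(Z_0)=\mathbf2+\mathbf1$. Now $g$ fixes the core of $Z_0$, giving $\dim U_g=3$, whereas $\dim U_\tau\leqslant2$. But $g$ and $\tau$ are conjugate.
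\end{proof}

\section{Ranks eight and nine}

In this section $m\in\{8,9\}$, and $\phi:\Gamma\to\Out m$ has homology $V=V_7\oplus V'$ as in Theorem \ref{linear}. The decomposition is rational, and $V'\neq0$. The eigenlines of $\T$ in $V_7$ are indexed by the non-empty subsets $p\subseteq\{1,2,3\}$, and are permuted 2-transitively. Let $x_p\in\Lambda$ be primitive vectors spanning them, and $f_p$ the dual functionals vanishing on $V'$. The two orbits of characters of size 7 give two types:
\begin{center}
\begin{tabular}{c|c|c|c}
type&$z_3$ negates $x_p$&$k_3$ negates $x_p$&action of $\rho_{ij},\lambda_{ij}$ on indices\\\hline
I&if $3\in p$&never&$p\mapsto p\triangle\{i\}$ if $j\in p$\\
II&if $1,2\in p$&if $3\in p$&$p\mapsto p\triangle\{j\}$ if $i\in p$
\end{tabular}
\end{center}

\begin{lem}\label{signs}
On $V$ we have $\iota=z_1z_2$ and $\rho_{ij}^2=k_i$. The element $\tau$ fixes $x_{12}$, and acts on $x_3,x_{123}$ by a common sign $\kappa$. In type I, $\rho_{13}$ fixes $x_1$ and acts on $x_2,x_{12}$ by $-\kappa$, and $\Delta$ has opposite signs on $x_2$ and $x_{12}$.
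\end{lem}
\begin{proof}
The diagonal operator $\iota z_1z_2$ commutes with $\rho_{12},\rho_{21}$, so its signs are constant on $\{1,2,12\}$ and on $\{13,23,123\}$. Its three conjugates under permutations of indices have product 1. Evaluating this at $123$, $12$ and $1$ in turn shows that all the signs are $+$. Then $\rho_{31}^2=[\rho_{31},\iota]=[\rho_{31},z_1z_2]=k_3$.

One of $\xi,\xi'$ interchanges the indices $3$ and $123$, which gives $\kappa$. The sign of $\tau$ on $x_{12}$ is forced by $\det\tau=1$. In type I, $\rho_{12}$ acts on $x_3$ as $w=\e_2\e_3\tau$ does, that is by $-\kappa$. It commutes with $\lambda_{13}$, so has the same sign on $x_{13}$, and the determinant gives its sign on $x_1$. Now apply $\sigma_{23}$. The last claim follows from $\Delta\rho_{12}\Delta=\lambda_{12}$.
\end{proof}

Call $\Lambda$ \emph{diagonal} if $\Lambda=\bigoplus\Z x_p\oplus(\Lambda\cap V')$. This holds if one $f_p$ lies in $\Lambda^*$. It also holds if $\iota$ is trivial on $\Lambda/2\Lambda$, since then so is $\T$. Realise $\phi(W)$ on a graph $X$ as in (F4).

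\begin{prop}\label{graphs}
Either $\Lambda$ is diagonal, or we are in the following \emph{eight-edge case}. The type is I, and $X\smallsetminus X^\iota$ consists of eight edges permuted simply transitively by $\langle\e_1,\e_2,\e_3\rangle$. Moreover $U_\iota\leqslant V'$, the graph $X^\iota$ has at most two components, and for suitable orientations $\Gamma^+$ acts on $V/U_\iota\leqslant\Q^8$ by permuting coordinates.
\end{prop}
\begin{proof}
Let $N=\langle\e_1\e_2,\e_2\e_3\rangle$, and let $t\in W$ permute the generators cyclically.

\step{Type II.} Here $\dim V^{-\iota}=2$ and $\tr\iota\neq1$, so $\dim V^\iota/U_\iota\leqslant2$. Since $\dim V^N\geqslant5$, the spaces $U_\iota$ and $U_{\e_2\e_3}$ meet, and so $X^N\neq\emptyset$. The elements $z_3$, $\rho_{12}\lambda_{12}$, $\rho_{21}\lambda_{21}$ preserve $U_\iota$, and each of $x_1,x_2,x_{12}$ spans a joint eigenspace for them in $V^\iota$.

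Take a $W$-orbit of edges leaving $X^N$. In $X/X^N$ it contains a cycle, and $N$ acts non-trivially on its homology. It therefore carries all of $\langle x_{12},x_{13},x_{23}\rangle$. After collapsing it, $N$ acts trivially on homology, and hence on the graph. So this orbit is all of $X/X^N$.

Unless the edges are loops in $X/X^N$, their other endpoints are moved by $N$. As each non-trivial character of $N$ occurs only once, those endpoints have valence 2. Thus $X/X^N$ is a wedge of circles, permuted transitively by $W$. The same multiplicity bound leaves three possibilities.

If there are three $N$-invariant circles, every edge is an eigenvector of $\iota$ in $\Lambda^*$, and $\Lambda$ is diagonal.

If there are four circles permuted freely by $N$, then $x_{12}\equiv x_{13}$ modulo $2\Lambda$. By 2-transitivity all $x_p$ are congruent, so all are odd on these circles. Then none of $x_1,x_2,x_{12}$ lies in $U_\iota$, which is impossible.

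Otherwise there are three pairs of circles, the pair fixed by $\iota$ defining functionals $h_3\pm f_{12}$ with $h_3$ invariant under $N$. Define $h_1,h_2$ using $t$; they cut out $U_\iota$ in $V^\iota$. If $h_3=0$, then $\Lambda$ is diagonal. If the $h_i$ span a line, collapsing the components of $X^N$ gives a graph with six edges and three vertices. Then $t$ must rotate these vertices and act freely, although $\tr t=m-6\neq1$.

If the $h_i$ span more, one of them is non-zero on some $x_j$. This forces $\langle h_1,h_2\rangle=\langle f_1,f_2\rangle$, and by symmetry $h_3=af_3$. Both $2f_{12}$ and $2af_3$ are primitive in $\Lambda^*$, so $a=\pm1$. By 2-transitivity $f_{12}\pm f_{13}\in\Lambda^*$. But then the edges $h_3\pm f_{12}$, $h_2\pm f_{13}$ do not generate a direct summand.

\step{Type I.} The space $V^N=\langle x_{123}\rangle\oplus V'$ has dimension $m-6\geqslant2$ and is fixed by $t$. So $(X/N)^t$ is connected and contains the core of $X/N$. Let $X'$ be its preimage. It consists of the four translates of $X^t$, glued along points fixed by $N$. If there were no such points, $X'$ would be disconnected with homology of dimension $4(m-6)\geqslant m$, and the other edges would separate. So $X'$ is connected. The quotient $H_1(X,X')$ of $V$ has no $N$-invariants, and has dimension 6, 3 or 0.

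If the dimension is 6, then $N$ fixes the core of $X'$. Each edge is either fixed by $N$ or vanishes on $V^N$, so the projection onto $\langle x_{123}\rangle\oplus V'$ preserves $\Lambda$. So do its conjugates and their products, and $\Lambda$ is diagonal.

If it is 3, then $X/X'$ is a wedge of three $N$-invariant circles permuted by $t$. Each is fixed pointwise by one involution of $N$ and reversed by the others. Its endpoints in $X'$ are thus fixed by $N$, and coincide. The resulting loop and its dual functional are eigenvectors for all $\e_i$. By Lemma \ref{signs} they are $\pm x_p$ and $\pm f_p$, so $\Lambda$ is diagonal.

If it is 0, then $X=X'$ and $X^\iota=X^N$. We have $H_1(X,X^N;\Z)=\Z[N]\otimes\Lambda_0$, where $\Lambda_0$ is the homology of the pointed graph $X^t/X^N$, of rank 2. If $\Delta$ were diagonalisable on $\Lambda_0$ over $\Z$, we would have $x_1\equiv x_2\not\equiv x_{12}$ modulo $2\Lambda$, against 2-transitivity. As there is no invariant forest, $X^t/X^N$ must therefore be two loops interchanged by $\Delta$. This gives the eight edges.

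The vectors $x_p$ with $p\neq123$ have weights $\pm1$ on these edges and 0 elsewhere. By 2-transitivity $x_{123}$ is congruent to them, so $x_{123}\notin U_\iota$. As $z_3$ preserves $U_\iota\leqslant V^N$, we get $U_\iota\leqslant V'$. Hence the image of $\Lambda$ in $\Z^8$ has rank at least 7: it is $\Z^8$ or the root lattice $A_7$. The images of all $x_p$ are primitive eigenvectors of the $\e_i$, and so are orthogonal vectors with entries $\pm1$. Thus $\Gamma^+$ acts by isometries. In the first case it fixes the eighth such vector. In the second it lies in $\pm S_8$ and is perfect. Either way it acts by permutations.
\end{proof}

In the eight-edge case $\T$ is simply transitive on the edges, and each $x_p$ divides them into two \emph{halves} according to sign.

\begin{lem}\label{fixed}
Each of the following spaces is carried by a single component of the fixed set.
\begin{enumerate}
\item For diagonal $\Lambda$, the space $U_\tau$. It is spanned by $V'$ and the vectors $x_p$ fixed by $\tau$.
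\item For diagonal $\Lambda$ of type I, the space $U_\iota=V^\iota$.
\item In the eight-edge case with $\kappa=1$, the space $U_\tau$. It consists of the cycles vanishing on one half of $x_{12}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Lambda$ is diagonal, Lemma \ref{inv} gives $U_\iota=V^\iota$ and $\dim V^\tau/U_\tau=2$. Lemma \ref{support}, applied to $W\cap\Gamma^+$, gives $U_\tau\cap V^{-\iota}=0$. Consider the plane $V^\tau\cap\langle x_1,x_2,x_{13},x_{23}\rangle$. In type I it is the $(-1)$-eigenspace of $\iota$ in $V^\tau$. In type II it is that of $\xi^2$; it is irreducible over $\Q$ under $\xi$, and meets $V^{-\iota}$. So $U_\tau$ is the complementary eigenspace, as claimed.

If $\kappa=1$, then $X^\tau$ is connected by Lemma \ref{inv}. If $\kappa=-1$, it has three components, two of which are interchanged by $\xi$ or $\xi'$. That element is trivial modulo 2 on $\Lambda\cap U_\tau$, so these two components are trees. In (2) there are five components, $\tau$ interchanges two pairs of them, and we argue in the same way.

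In (3), $\tau$ fixes four edges, by its trace. They form a half of $x_{12}$, since $\tau$ commutes with $z_3$ and $\iota$. The cycles vanishing on the other half form a space of dimension $m-4$ containing $U_\tau$. As $\dim V^{-\tau}=2$, Lemma \ref{inv} gives equality, and shows that $X^\tau$ is connected.
\end{proof}

Let $K$ be the kernel of the action of $\Gamma$ on $V$, and suppose that $\phi(K)\neq1$. The last term of the Johnson filtration containing $\phi(K)$ gives a non-zero equivariant homomorphism $\delta:K\to\D_k$. Reusing the letters of Section 3, put
\[\zeta_j=\delta(z_j^2),\qquad\pi_{ij}=\delta(\rho_{ij}^2\lambda_{ij}^2).\]
The group $W$ acts on these as before, and \eqref{gamma} holds in $\D_{2k}$.

\begin{lem}\label{module}
We have $\pi_{13}=\lambda_{12}\zeta_3\neq0$. This vector is negated by $z_2$ and fixed by the other five generators of $\T$. The sum of its translates under $\mathrm{SAut}(\langle a_1,a_3\rangle)$ vanishes:
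\begin{equation}\label{cusp}\pi_{13}+\rho_{31}\pi_{13}-\pi_{31}=0.\end{equation}
\end{lem}
\begin{proof}
Modulo the normal closure of $z_3^2$, the elements $z_1,z_2,z_1z_2$ are involutions, so $\T$ becomes finite by Lemma \ref{ab}. Hence $\zeta_3=0$ would give $\delta=0$, by (F2).

Both $\pi_{13}$ and $\zeta_3$ are fixed by $z_3$ and negated by $\e_2\e_3=z_2z_3$. The element $\e_1\e_3=z_1z_3$ fixes the first and negates the second. Now $\lambda_{12}$ fixes their sum $\delta(\rho_{13}^4)$, and anticommutes with $z_1$ wherever $z_2=-1$. So it interchanges them.

We prove the rest for $\pi_{12}$. It is fixed by $k_1=\rho_{12}^2$ and $k_3=\rho_{32}^2$, so only $k_2$ in type II is in question. The component of $\pi_{12}$ negated by $k_2$ has the $\T$-character of the monomial $x_1x_{12}$. The element $\rho_{21}$ carries it to the eigenspace $\Theta\leqslant\D_k$ with the character of $x_1x_2$.

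As $\Gamma/K$ is finite, $\delta$ extends to a crossed homomorphism on $\Gamma$. Projecting it to $\Theta$ gives an affine action of $\T K$ on $\Theta$. The elements $\rho_{12}^2,\lambda_{13}^2,\lambda_{23}^2,\rho_{21}^2$ act as reflections in points. Consecutive ones commute, so the four points coincide. The elements $\iota,z_1,z_2$ act as translations, and their squares act trivially, so they act trivially too. Thus $\langle J,\iota,\rho_{12}^2,\rho_{21}^2\rangle$ has a fixed point. This group contains $\rho_{21}\rho_{12}^4\rho_{21}^{-1}$, and so the component in question is zero.

The stabiliser of $\pi_{12}$ in $\mathrm{SAut}(F_2)$ now contains a subgroup of index 3, with coset representatives $1,\rho_{21},w$. The sum of the three translates is invariant. It is zero because $H_1(\mathrm{SAut}(F_2),\Q)=0$.
\end{proof}

The stabiliser of $\pi_{13}$ contains $\rho_{13}$, $\rho_{23}$ and $\lambda_{12}\tau\lambda_{12}^{-1}$. The orbits of this subgroup on indices are
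\begin{equation}\label{orbits}
\begin{aligned}
&\{2\},\ \{1,12\},\ \{3,13,23,123\}&&\text{in type I},\\
&\{3\},\ \{1,13\},\ \{2,12,23,123\}&&\text{in type II}.
\end{aligned}
\end{equation}

Say that $\mu\in\D_k$ \emph{preserves} $U\leqslant V$ if some derivation representing it sends $U$ into $\Lie(U)$, and that it \emph{vanishes on} $U$ if some representative kills $U$. We record three observations.
\begin{enumerate}
\item[(a)] If $\gamma\in K$ commutes with an involution $h\in W$, and $U_h$ is carried by one component, then $\delta(\gamma)$ preserves $U_h$. Indeed, by Lemma \ref{inv} a representative of $\phi(\gamma)$ preserves the corresponding free factor. Take the degree $k$ part of its logarithm on the Malcev Lie algebra, using a basis adapted to that factor.
\item[(b)] If $\mu$ preserves $U$, and is negated by an element $q$ acting trivially on $U$, then $\mu$ vanishes on $U$. Replace the representative $\tilde\mu$ by $\frac12(\tilde\mu-q\tilde\mu)$.
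\item[(c)] Two representatives agreeing on a plane in $V$ are equal, since a non-zero vector of $V$ commutes only with its multiples.
\end{enumerate}

\begin{prop}\label{eightnine}
The image of $\phi$ is finite.
\end{prop}
\begin{proof}
Otherwise we have $\delta$ as above. We contradict Lemma \ref{module} by showing that $\pi_{13}=0$.

\step{Step 1: the eight-edge case with $\kappa=-1$.} By its trace, $\tau$ preserves none of the eight edges. So the dihedral group $G=\langle\e_1,\tau\rangle$, which centralises $z_3$, permutes them simply transitively. Collapsing the components of $X^\iota$ gives a splitting of the preimage of $\phi(G)$ in $\Aut m$, with one edge and trivial edge group. Its vertex stabilisers are the centralisers of the involutions above $\iota$. Such a splitting is determined by its vertex stabilisers \cite{Le}, so $\phi(z_3)$ preserves it.

Now $\phi(z_3^2)$ is trivial on homology, and the components of $X^\iota$ have rank at most 2. So it preserves each of the eight edges, and is inner on each vertex group of the induced splitting of $F_m$. It is therefore a \emph{twist}: it multiplies the two ends of each edge by loops in $X^\iota$.

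The twists form a quotient of $\Pi=(F\times F')^8$, where $F,F'$ are the vertex groups at the two ends. They are normalised by the group $S_8$ permuting the edges. Let $\mathcal W\leqslant\D_k$ be spanned by the twists lying in the $k$-th term of the filtration. Since $\Pi$ acts unipotently on $V$, its image modulo the next term is nilpotent. So the $S_8$-constituents of $\mathcal W$ occur in the lower central quotients of $\Pi$, and are trivial or standard.

The space $\mathcal W$ is invariant under twists, hence under $\mathrm{Hom}(V/U_\iota,U_\iota)\rtimes S_8$. By Proposition \ref{graphs} this group contains the image of $\Gamma^+$. So $\mathcal W$ is a sum of copies of $V_7$ and of the trivial $\Gamma^+$-module. It contains $\zeta_3$, hence $\pi_{13}$, which has the $\T$-character of $x_2$. An element of order 3 in $\mathrm{SAut}(\langle a_1,a_3\rangle)$ fixes $x_2$, and so fixes $\pi_{13}$. Then \eqref{cusp} reads $3\pi_{13}=0$.

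\step{Step 2: in all other cases, $\pi_{13}$ vanishes on $U_\tau$.} By (a) and Lemma \ref{fixed}, both $\zeta_3$ and $\delta(\xi^4)=\pi_{13}+\pi_{23}$ preserve $U_\tau$. So $\pi_{13}-\pi_{23}$ preserves $U'=\e_1\e_3U_\tau$. By Lemmata \ref{signs} and \ref{fixed}, $U'$ is $U_\tau$ or $\rho_{13}U_\tau$. As $\rho_{13}$ fixes $\pi_{13}$ and $\pi_{23}$, the difference preserves $U_\tau$. It is negated by $\tau$, so vanishes on $U_\tau$ by (b). Applying $\e_1\e_3$, we see that the sum vanishes on $U'$, and hence on $U_\tau$.

\step{Step 3: the eight-edge case with $\kappa=1$.} By Step 2 and \eqref{orbits}, $\pi_{13}$ vanishes on the four spaces of cycles belonging to the halves of $x_{12}$ and of $x_1$. These span $V$, and each of the first two meets each of the last two in dimension $m-6\geqslant2$. So $\pi_{13}=0$ by (c).

\smallskip
From now on $\Lambda$ is diagonal, so $V'\leqslant U_\tau$. Every element of the module $\mathcal M$ generated by $\pi_{13}$ has a representative killing $V'$, unique up to $\mathrm{ad}\,V'$. The group $\T$ fixes $\mathrm{ad}\,V'$ and has no invariants in $\mathcal M$. We may therefore identify $\mathcal M$ equivariantly with a space of derivations killing $V'$.

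If $\pi_{ij}$ or $\zeta_j$ vanishes on a $\T$-invariant subspace $U\geqslant V'$, then the chosen derivation kills $U$, as one sees by projecting to its $\T$-eigenspace. If it preserves $U$, so does the chosen derivation, since $[u,V']\leqslant\Lie(U)$ implies $u\in\Lie(U)$.

\step{Step 4: type I.} The derivation $\zeta_3$ preserves $U_\tau\cap\rho_{13}U_\tau=\langle x_{12}\rangle\oplus V'$. So $\pi_{13}$ preserves $\langle x_2\rangle\oplus V'$. The element of order 3 used in Step 1 acts trivially on this space, and \eqref{cusp} gives $\pi_{13}x_2=0$. By Step 2 and \eqref{orbits}, it remains to prove $\pi_{13}x_3=0$.

If $\kappa=1$, this is part of Step 2. Let $\kappa=-1$. Since $\rho_{13}\lambda_{13}$ commutes with $\e_1\e_3$, Lemma \ref{fixed}(2) shows that $\pi_{13}$ preserves $V^{\e_1\e_3}$. Hence it preserves
\[\rho_{13}V^{\e_1\e_3}=\langle x_2,x_3,x_{23}\rangle\oplus V'.\]
By Lemma \ref{signs}, $\rho_{31}$ acts trivially here. So \eqref{cusp} gives $2\pi_{13}x_3=\pi_{31}x_3$, which is zero because $\pi_{13}x_1=0$.

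\step{Step 5: type II with $\kappa=-1$.} The element $z_1$ negates $\zeta_3$ and is trivial on $U_\tau=\langle x_{12}\rangle\oplus V'$. By (b), $\zeta_3x_{12}=0$, and so $\pi_{13}x_1=0$. By Step 2 and \eqref{orbits}, $\pi_{13}$ kills every $x_p$ except possibly $x_3$. The three terms of \eqref{cusp} are then supported on different basis vectors, so each is zero.

\step{Step 6: type II with $\kappa=1$.} By Step 2 and \eqref{orbits}, $\pi_{13}$ kills all $x_p$ except $x_1$ and $x_{13}$. It sends these into $\Lie(x_1,x_3,x_{13},V')$, since $\zeta_3$ preserves $U_\tau$. If $\pi_{13}\neq0$, both values are non-zero. We expand them in the tensor algebra. The $\T$-character of $\pi_{13}$ is that of $x_1x_3x_{13}$, so each monomial of $\pi_{13}x_p$ has even degree in $x_p$ and odd degree in the other two of these letters. Corresponding statements hold for all conjugates:
\begin{center}
\begin{tabular}{l|cccc}
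&$\pi_{31}$&$\pi_{32}$&$\zeta_1$&$\zeta_2$\\\hline
letters not killed&$x_3,x_{13}$&$x_3,x_{23}$&$x_{23},x_{123}$&$x_{13},x_{123}$\\
third letter&$x_1$&$x_2$&$x_1$&$x_2$
\end{tabular}
\end{center}
All four kill $\langle x_{12}\rangle\oplus V'$, so by (c) the relation \eqref{gamma} holds for the derivations themselves. Evaluating it on $x_{13}$ gives
\[\Xi:=\pi_{32}(\pi_{31}x_{13})=-\zeta_1(\zeta_2x_{13}).\]

The first expression is obtained from $\pi_{31}x_{13}$ by replacing one $x_3$ with $\pi_{32}x_3$, in all possible ways. It is non-zero: the monomials having $x_2$ in the leftmost possible position arise in only one way. Every monomial of $\Xi$ contains $x_1,x_2,x_{23}$, and no $x_1$ lies between an $x_2$ and an $x_{23}$. By the second expression, no $x_2$ lies between an $x_1$ and an $x_{23}$.

By \eqref{cusp}, $(\pi_{32}+\rho_{23}\pi_{32})x_3=\pi_{23}x_3=0$. So a signed transposition of $x_2$ and $x_{23}$ preserves $\pi_{32}x_3$, and hence $\Xi$, up to sign. Thus no $x_{23}$ lies between an $x_1$ and an $x_2$ either. But of three letters in a word, one lies between the other two.
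\end{proof}

\section{Embeddings}

Identify the letters $a_i^{\pm1}$ with the unit coordinate vectors in $\mathbb R^3$ and their negatives. Then $W$ acts on the boundary $S^2$ of the cube $[-1,1]^3$, whose eight vertices we mark. Below $a,b,c$ are letters with distinct indices, and $\lambda_{a,b}$ is the automorphism $a\mapsto ba$.

By Gersten's presentation \cite{Ge} (see also \cite{BV}), $\Gamma$ is obtained from $W$ by adjoining the $\lambda_{a,b}$, permuted naturally by $W$, with the relations
\begin{enumerate}
\item $\lambda_{a,-b}=\lambda_{a,b}^{-1}$;
\item $\lambda_{a,b}$ commutes with $\lambda_{-a,b}$, $\lambda_{-a,c}$ and $\lambda_{c,b}$;
\item $\lambda_{a,b}\lambda_{-a,b}\lambda_{c,b}\lambda_{-c,b}=1$;
\item $\lambda_{a,b}\lambda_{b,-a}\lambda_{-a,-b}$ is the rotation $a\mapsto b\mapsto-a$;
\item $\lambda_{b,c}\lambda_{a,b}\lambda_{b,c}^{-1}=\lambda_{a,b}\lambda_{a,c}$.
\end{enumerate}
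Let $h_v$ be the anticlockwise half twist along the edge of the cube with midpoint $v$.

\begin{lem}
The action of $W$ extends to a homomorphism $\Phi$ from $\Gamma$ to the extended mapping class group of the marked sphere, with
\[\Phi(\lambda_{a,b})=h_{a+c}h_{a-c}^{-1},\qquad\text{where }c=a\times b.\]
\end{lem}
\begin{proof}
The formula is $W$-equivariant, since reflections change the signs of both half twists and cross products. Relation (1) is clear. The edges involved in (2) are disjoint or equal. In (3) each of four parallel edges occurs twice, with opposite exponents.

If $e,e',e''$ are consecutive edges of a face, in anticlockwise order, then $h_eh_{e'}h_{e''}$ is the anticlockwise quarter turn of that face, damped to the identity in a collar. The product in (4) is such a turn of the face $a\times b$, multiplied by its mirror image on the opposite face. This is isotopic to the rigid rotation.

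For (5) we may assume $c=a\times b$. Denote the half twists at $a+b$, $a+c$, $a-b$, $a-c$ by $h_1,\dots,h_4$. The relation becomes $h_1h_2h_4^{-1}h_1^{-1}=h_2h_4^{-1}h_3h_1^{-1}$, that is $h_4h_1h_2=h_2h_3h_4$. Both sides are the quarter turn.
\end{proof}

\begin{prop}\label{embed}
The group $\Gamma$ embeds in $\Out7$. For every $m\geqslant10$ it embeds in $\Aut m$ and in $\Out m$.
\end{prop}
\begin{proof}
Build the double cover $\Sigma\to S^2$, branched at the vertices, as follows. Take a \emph{short} and a \emph{long} copy of each edge. Attach two copies of each face, one for each way of choosing its sides alternately short and long. Short and long edges then alternate around each vertex.

Label each short edge by $1\in F_3$. Label the long edge from $a+b+c$ to $a-b+c$ by $b$. Boundaries of faces have trivial label, so we get a homomorphism $\omega$ from the fundamental groupoid of $\Sigma$, based at the vertices, onto $F_3$.

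Lift $W$ so as to preserve short edges. Lift $\Phi(\lambda_{a,b})$ to the product of the Dehn twists covering its half twists. We claim that for the lift $\tilde\alpha$ of each generator $\alpha$ there is a function $\nu$ from the vertices to $F_3$ such that
\begin{equation}\label{equiv}\omega(\tilde\alpha p)=\nu(u)^{-1}\,\alpha(\omega(p))\,\nu(u')\end{equation}
for all paths $p$ from $u$ to $u'$. For $W$ take $\nu=1$. For $\lambda_{a,b}$ take $\nu(a+b\pm c)=b$, and $\nu=1$ elsewhere.

To check this, let $c=a\times b$. A Dehn twist rotates the circle above its edge by a half turn. It prolongs any other edge arriving at this circle by the first edge of the circle met on turning about the vertex in the direction of the twist. The anticlockwise order of directions is $a,b,c$ at $a+b+c$, and $a,c,b$ at $a-b+c$. The other two vertices of the face are mirror images of these. The images of edges thus have the following labels.
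\begin{center}
\begin{tabular}{c|c|c|c}
initial vertex&parallel to&image of short edge&image of long edge\\\hline
$a+b\pm c$&$a$&$b^{-1}$&$a$\\
$a-b\pm c$&$a$&$1$&$ba$\\
$a+b\pm c$&$b$&$b^{-1}$&$1$\\
$a+b+c$&$c$&$1$&$b^{-1}cb$\\
$a-b+c$&$c$&$1$&$c$
\end{tabular}
\end{center}
All other edges are fixed, and \eqref{equiv} follows. It then holds for all words in the generators.

Suppose that such a word has trivial image under $\Phi$. Its lift acts on the groupoid as the identity or as the deck transformation. The latter interchanges short and long edges, so it takes a loop with trivial label to one labelled by a non-trivial commutator, violating \eqref{equiv}. Hence the lift acts as the identity, and by \eqref{equiv} the word is an inner automorphism. So $\Phi$ is injective. The extended mapping class group of the eight-times punctured sphere embeds in $\Out7$ \cite[Theorem 8.8]{FM}.

We have also shown that $\Gamma$ acts on the groupoid obtained by identifying paths with equal endpoints and labels. Its vertex group is $F_3$, with the tautological outer action. Freely adjoin a new object and one arrow from it to each of the eight vertices, and let $\Gamma$ permute these arrows. The new object is fixed, and its vertex group is $F_3*F_7$. This gives $\Gamma\to\Aut{10}\leqslant\Aut m$. The conjugacy class of the free factor $F_3$ is preserved, with faithful outer action, so the map to $\Out m$ is injective.
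\end{proof}

\begin{thm}\label{main}
If $m=3$, $m=7$ or $m\geqslant10$, then $\Out3$ embeds in $\Out m$. For every other $m$, all homomorphisms $\Out3\to\Out m$ have finite image.
\end{thm}
\begin{proof}
The first statement is Proposition \ref{embed}. For the second, apply Theorem \ref{linear} to $H_1(F_m,\C)$. In the unipotent case use Proposition \ref{unipfree}. Otherwise $m\in\{8,9\}$, and Proposition \ref{eightnine} applies.
\end{proof}

\begin{cor}
There is a homomorphism $\Out3\to\Aut m$ with infinite image if and only if $m\geqslant10$.
\end{cor}
\begin{proof}
It remains to treat $\Aut9$, which contains $\Aut m$ for $m\leqslant9$. By Theorem \ref{main} the image is virtually free. It is finite because $\Out3$ has property FA \cite{CV}.
\end{proof}

\end{document}
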